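\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Maximal dissipation in the Hunter--Saxton equation in any dimension, for weak and measure-valued solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cie\'slak and Jamr\'oz \cite{CJ} proved that the dissipative solution of the Hunter--Saxton equation on the line has, at each time, the least energy among all weak solutions. We extend their theorem to $\R^d$ and to closed manifolds of any dimension, and we allow measure-valued competitors. Dissipative solutions exist for all data of finite energy. They are exactly the minimizers of the energy among weak solutions on $\R^d$, of its time integral among weak solutions on a closed manifold, and of its second time integral among measure-valued solutions. The orders of integration $0$, $1$, $2$ cannot be lowered, even by a fraction. In dimension one the minimizer is unique up to translations. In higher dimensions it is unique among gradient fields for generic data.
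\end{abstract}

\section{Introduction}

The Hunter--Saxton equation
\begin{equation}\label{hs1}
\partial_t u+u\,\partial_x u=\frac12\int_{-\infty}^x w^2(t,y)\,dy,\qquad w=\partial_xu,
\end{equation}
was derived in \cite{HS} for weakly nonlinear orientation waves in a nematic liquid crystal. Smooth solutions conserve the energy $\frac12\int w^2dx$, but a negative slope becomes infinite in finite time. For instance, an interval on which $w=-2$ initially shrinks to a point at $t=1$. A weak solution may then keep it closed, or reopen it with any amount of energy. Uniqueness is restored in the class of dissipative solutions, see \cite{ZZ00,BC,D11}.

The equation is also a geodesic equation \cite{L07}, and in this form Khesin, Lenells, Misio\l ek and Preston \cite{KLMP} extended it to any dimension. Throughout the paper either $M=\R^d$ and $\kappa=0$, or $M$ is a closed connected Riemannian manifold of dimension $d$ and volume one and $\kappa=1$. The Hunter--Saxton equation for a vector field $u$ on $M$ reads
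\begin{equation}\label{hs}
\partial_tw+\dv(uw)=\tfrac12w^2-\kappa E(t),\qquad w=\dv u,\qquad E(t)=\frac12\int_Mw^2dx.
\end{equation}
For $M=\R$ this is the derivative of \eqref{hs1}, and on the circle it is the periodic Hunter--Saxton equation. On a closed manifold it describes the geodesics of the Fisher--Rao metric on the space of densities. All its smooth solutions there with $w\not\equiv0$ blow up, and \cite{KLMP} outlines how to continue them along great circles.

Initial data $w_0$ are taken from the space $\cH$, which is $L^2(\R^d)$, or the space of mean-zero functions in $L^2(M)$ if $M$ is closed. We shall use the following notions of solution.

\begin{defi}\label{def:weak}
A measure-valued solution of \eqref{hs} with datum $w_0\in\cH$ is a vector field $u$ together with a measurable family $m=(m_t)_{t\ge0}$ of nonnegative measures on $M$, such that
\begin{itemize}
\item $u\in L^\infty(0,T;L^2_{loc})$, $\nabla u\in L^\infty(0,T;L^2(M))$ and $m_t(M)\in L^\infty(0,T)$ for all $T<\infty$;
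\item $w=\dv u$ is weakly continuous from $[0,\infty)$ to $L^2(M)$, and $w(0)=w_0$;
\item in the sense of distributions,
\begin{equation}\label{mv}
\partial_tw+\dv(uw)=\tfrac12w^2+m-\kappa E(t),\qquad E(t):=\frac12\int_Mw^2dx+m_t(M).
\end{equation}
\end{itemize}
It is a weak solution if $m=0$.
\end{defi}

The defect $m$ records the energy carried by oscillations and concentrations in a sequence of approximate solutions. No energy inequality is imposed. If $m_t=0$ for a.e.\ $t$ in an interval, we take $m_t=0$ for every $t$ in it.

\begin{defi}\label{def:diss}
A solution is dissipative on $[0,T)$ if $m=0$ there, $w$ is bounded from above on $[t_1,t_2]\times M$ whenever $0<t_1<t_2<T$, and $w(t)\to w_0$ in $L^2(M)$ as $t\downarrow0$. It is dissipative if this holds with $T=\infty$.
\end{defi}

For $d\ge2$ equation \eqref{hs} leaves the divergence-free part of $u$ undetermined. The natural choice is to make $u$ a gradient, which gives the horizontal geodesics of Modin \cite{Mo}. On a closed manifold put $\cR f:=\nabla\Delta^{-1}(f-\int_Mf)$. On $\R^d$ let $\cR f$ be the field with $\nabla\cR f=\nabla^2\Delta^{-1}f$ and zero mean over the unit ball. A solution with $u=\cR w$ is called a \emph{gradient solution}.

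Zhang and Zheng \cite{ZZ05} conjectured that the dissipative solution of \eqref{hs1} is the one singled out by maximal dissipation of energy, in the spirit of \cite{D73}. Dafermos \cite{D12} proved this for nondecreasing data. The general case is the theorem of Cie\'slak and Jamr\'oz \cite{CJ}: every weak solution of \eqref{hs1} has at each time at least the energy of the dissipative one, and equality at all times identifies the two. Their proof relies on the ordering of characteristics on the line and on the absence of a defect. For the Euler equations, measure-valued solutions have been selected by minimizing weighted time integrals of the energy or of minus the entropy \cite{BFH,ELS}. Such minimizers come from an abstract argument, which does not identify them. For \eqref{hs} we can identify them.

To state the results we need the energy $\tilde E$ that a dissipative solution will turn out to have.

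\begin{defi}\label{def:profile}
For $M=\R^d$ we set $\tilde E(t):=\frac12\int_{\{2+tw_0>0\}}w_0^2\,dx$. For closed $M$ let $q_0:=w_0/2$ and
\[
P_\alpha:=\{\cos\alpha+q_0\sin\alpha>0\},\qquad N(\alpha):=\|(\cos\alpha+q_0\sin\alpha)_+\|_{L^2(M)}.
\]
Let $\alpha_*\in(0,\pi]$ be the first zero of $N$, and let $\sigma(\alpha):=\int_0^\alpha N^{-2}$. Since $N$ is Lipschitz, $\sigma$ maps $[0,\alpha_*)$ onto $[0,\infty)$. We set
\[
\tilde E(\sigma(\alpha)):=\frac14\int_{P_\alpha}\int_{P_\alpha}\big(w_0(a)-w_0(b)\big)^2da\,db.
\]
\end{defi}

In both cases $\tilde E$ is nonincreasing and $\tilde E(0)=\frac12\int w_0^2$. We write $\cI^0f:=f$ and, for $\gamma>0$,
\[
\cI^\gamma f(T):=\frac1{\Gamma(\gamma)}\int_0^T(T-t)^{\gamma-1}f(t)\,dt .
\]

\begin{theo}\label{main}
Let $d\ge1$ and $w_0\in\cH$. Put
\[
\gamma_*:=\begin{cases}
0&\text{for the class of weak solutions on }\R^d,\\
1&\text{for the class of weak solutions on a closed manifold},\\
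2&\text{for the class of measure-valued solutions, on either}.
\end{cases}
\]
\begin{enumerate}[(i)]
\item There is a dissipative gradient solution with datum $w_0$. Every dissipative solution with this datum has energy $\tilde E(t)$ at every time $t$.
\item Every solution in the class, with datum $w_0$, satisfies
\begin{equation}\label{ineq}
\cI^\gamma E(T)\ge\cI^\gamma\tilde E(T)\qquad\text{for all }T>0\text{ and }\gamma\ge\gamma_*.
\end{equation}
\item If equality holds in \eqref{ineq} for some $T$ and $\gamma\ge\gamma_*$, then the solution is dissipative on $[0,T)$. In the case $\gamma=\gamma_*=2$ we assume equality at all times in $(0,T)$.
\item On $\R^d$ and on $\T^d$, for every $d$, the inequality in \eqref{ineq} fails for some datum, some solution in the class and some $T$ whenever $0\le\gamma<\gamma_*$.
\end{enumerate}
\end{theo}

In particular, the literal analogue of the theorem of \cite{CJ} is true on $\R^d$ and false on the circle. On a closed manifold it is the action $\int_0^TE\,dt$ that dissipative solutions minimize, for all $T$ at once.

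\begin{cor}\label{cor}
Consider the measure-valued solutions with a given datum $w_0\in\cH$.
\begin{itemize}
\item For any $\lambda>0$, the minimizers of $\int_0^\infty e^{-\lambda t}E(t)\,dt$ are exactly the dissipative weak solutions.
\item If a solution is not dissipative, there is $t_0\ge0$ such that $E=\tilde E$ on $(0,t_0)$, while $E>\tilde E$ on a subset of positive measure of every interval $(t_0,t_0+\delta)$.
\end{itemize}
\end{cor}

The second theorem says how far the minimizers are unique.

\begin{theo}\label{uniq}
\begin{enumerate}[(i)]
\item For a dissipative solution, the distribution function of $w(t)$ depends only on $w_0$ and $t$.
\item If $d=1$, any two dissipative solutions with the same datum are related by $\hat u(t,x)=u(t,x-c(t))+c'(t)$, with $c$ locally Lipschitz and $c(0)=0$.
\item For every $d$, the data having exactly one dissipative gradient solution form a dense $G_\delta$ subset of $\cH$. It contains all data with finitely many values.
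\end{enumerate}
\end{theo}

If $u$ and $\hat u$ in (ii) solve \eqref{hs1} with the same initial value, then $c''=0$ and $c'(0)=0$, so $u=\hat u$. The theorem of \cite{CJ} is thus the case $M=\R$, $m=0$, $\gamma=0$ of our results. On the line Definition \ref{def:diss} is usually stated with an upper bound on compact sets only. This gives the same solutions, by Theorem \ref{main}(iii), because they have energy $\tilde E$ by \cite[Theorem 4.1]{D11}. We do not know whether the dissipative gradient solution is unique for \emph{every} datum when $d\ge2$.

Section \ref{s2} explains the strategy and states two propositions on which everything rests. Section \ref{s3} collects facts about an auxiliary oscillator and about renormalization. The two propositions are proved in Section \ref{s4}, Theorem \ref{main} and Corollary \ref{cor} in Section \ref{s5}, and Theorem \ref{uniq} in Section \ref{s6}.

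\section{The strategy of the proof}\label{s2}

In \cite{D12,CJ} one follows the difference quotient of $u$ between two characteristics. For $d\ge2$ the field $u$ need not even be continuous. We therefore follow integrals of suitable functions of $w$ instead.

Fix a measure-valued solution and put $q:=w/2$, $k:=\kappa E/2$ and $\tilde k:=\kappa\tilde E/2$. With $u\cdot\nabla q:=\dv(uq)-wq$, equation \eqref{mv} becomes
\begin{equation}\label{riccati}
\partial_tq+u\cdot\nabla q=-q^2-k(t)+\tfrac12m.
\end{equation}
For a smooth solution this is a Riccati equation along characteristics. As in \cite{L07,KLMP}, it is linearized by the square root of the Jacobian of the flow, which solves
\begin{equation}\label{osc}
y''+k(t)y=0.
\end{equation}
Equation \eqref{osc} makes sense for any measure-valued solution, since $k$ is locally bounded. Let $A,B$ be its solutions with $A(0)=B'(0)=1$ and $A'(0)=B(0)=0$. Then $AB'-A'B=1$. We put
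\[
z(t,a):=A(t)+B(t)q_0(a),\qquad q_0=w_0/2,
\]
and primes always denote derivatives of functions of time.

On $\R^d$ we have $A=1$, $B=t$, and we put $T_*:=\infty$. On a closed manifold we write $(A,B)=r(\cos\alpha,\sin\alpha)$ with $r>0$ and $\alpha(0)=0$, so that $\alpha'=r^{-2}$. We put $T_*:=\sup\{t:\alpha(t)<\alpha_*\}$ and, for $t<T_*$,
\begin{equation}\label{rho}
\rho(t):=\|z_+(t)\|_{L^2}=rN(\alpha),\qquad s(t):=\sigma(\alpha(t)),\qquad\text{so that}\quad s'=\rho^{-2}.
\end{equation}

For $0<T<T_*$ let $y:=B(T)A-A(T)B$. This is the solution of \eqref{osc} with $y(T)=0$ and $y'(T)=-1$. It is positive on $[0,T)$, because it equals $T-t$ on $\R^d$ and $r(t)r(T)\sin(\alpha(T)-\alpha(t))$ on a closed manifold. In particular $B(T)=y(0)>0$.

By a \emph{passive scalar} we mean a bounded function $\ell$ on $[0,T]\times M$, weakly-$*$ continuous in time, with $\partial_t\ell+\dv(u\ell)=w\ell$. The main example is $\ell=1$. The first proposition says that, when there is no defect, the part of the solution below the level $B'/B$ behaves as for a smooth solution.

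\begin{prop}\label{p1}
Let $0<T<T_*$ and $m=0$ on $(0,T)$. Let $\ell$ be a passive scalar and $g$ a Borel function. Assume either that $\ell\ge0$, $g\ge0$ and $g(0)=0$, or that $\ell$ has compact support and $g$ is bounded. Then at time $T$
\begin{equation}\label{law}
\int_{\{q<B'/B\}}\ell\,g(q)\,dx=\int_{\{z>0\}}\ell(0,a)\,g\Big(\frac{z'}{z}\Big)z^2\,da.
\end{equation}
\end{prop}

The second proposition is what survives in the presence of a defect. We write $\xi_\pm:=\max\{\pm\xi,0\}$.

\begin{prop}\label{p2}
Let $0<T<T_*$ and $\xi:=yq-y'$. For any measure-valued solution the function
\[
G_T(t):=\int_M\big(y^2q^2-\xi_-^2\big)dx+\int_t^Tyy'E\,d\tau
\]
is nondecreasing on $[0,T]$ and vanishes at $T$. It is constant on any closed subinterval on which $m=0$ and $q$ is bounded from above. Moreover,
\begin{equation}\label{G0}
G_T(0)=\begin{cases}\cI^2\tilde E(T)-\cI^2E(T)&\text{if }M=\R^d,\\ \rho(T)^2-1&\text{if $M$ is closed}.\end{cases}
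\end{equation}
\end{prop}

On $\R^d$ these propositions give \eqref{ineq} at once. Indeed, \eqref{law} with $\ell=1$ and $g(q)=2q^2$ reads
\begin{equation}\label{excess}
E(T)-\tilde E(T)=\frac12\int_{\{w(T)\ge2/T\}}w^2(T,x)\,dx,
\end{equation}
and $G_T(0)\le0$ is \eqref{ineq} with $\gamma=2$.

On a closed manifold there is a new difficulty. Extra energy increases $k$, which brings the breaking times forward, so a competitor may later have \emph{less} energy than $\tilde E$. Proposition \ref{p2} only gives $\rho\le1$, which says that the clock $s$ runs faster than $t$. We turn this into \eqref{ineq} by means of a differential equation for $\rho$.

Existence comes last. We construct a measure-valued solution with $E\le\tilde E$, and the case of equality in \eqref{ineq} forces it to be a dissipative weak solution.

\section{Some facts on the oscillator and on renormalization}\label{s3}

We begin with the equation for $\rho$, which is of Ermakov--Pinney type \cite{P}. Here $k$ need not come from a solution.

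\begin{lem}\label{erm}
Let $M$ be closed and let $k\ge0$ be locally bounded. On $[0,T_*)$ the function $\rho$ is positive and of class $W^{2,\infty}_{loc}$, with $\rho(0)=1$ and $\rho'(0)=0$, and
\begin{align}
\int_{\{z>0\}}z'^2\,da&=\rho'^2+\tilde k(s)\rho^{-2}\quad\text{everywhere},\label{gram}\\
\rho''+k\rho&=\tilde k(s)\rho^{-3}\quad\text{almost everywhere}.\label{pinney}
\end{align}
If $T_*<\infty$, then $\rho\to0$ and $s\to\infty$ as $t\uparrow T_*$. If $k=\tilde k$, then $T_*=\infty$, $\rho=1$ and $s(t)=t$.
\end{lem}

\begin{proof}
For each $a$ the zeros of $z(\cdot,a)$ are simple. Hence $(z_+^2)'=2z_+z'$ is locally Lipschitz and
\begin{equation}\label{zz}
(z_+^2)''=2z'^2\one_{\{z>0\}}-2kz_+^2 .
\end{equation}
Integrating in $a$ and writing $P=P_{\alpha(t)}=\{z>0\}$, we get
\[
\rho\rho'=\int_Pzz',\qquad \rho\rho''+\rho'^2=\int_Pz'^2-k\rho^2 .
\]
In particular $\rho'(0)=\int q_0=0$. Since $z(a)z'(b)-z(b)z'(a)=q_0(b)-q_0(a)$, Lagrange's identity gives
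\[
\int_Pz^2\int_Pz'^2-\Big(\int_Pzz'\Big)^2=\frac12\int_P\int_P\big(q_0(a)-q_0(b)\big)^2=\tilde k(s).
\]
This proves \eqref{gram} and \eqref{pinney}. If $T_*<\infty$ then $\alpha(T_*)=\alpha_*$, which gives the two limits.

For $k=1$ equation \eqref{pinney} reads $N''+N=\tilde k(\sigma)N^{-3}$, with derivatives in $\alpha$. Let $\tilde\alpha:=\sigma^{-1}$, so that $\tilde\alpha'=N(\tilde\alpha)^2$. The curve $Y:=N(\tilde\alpha)^{-1}(\cos\tilde\alpha,\sin\tilde\alpha)$ satisfies $Y(0)=(1,0)$, $Y'(0)=(0,1)$ and $Y''=-N^3(N''+N)Y=-\tilde kY$. So $Y=(A,B)$ when $k=\tilde k$, and the last claim follows.
\end{proof}

We write $\tilde A,\tilde B,\tilde z$ for the functions corresponding to $k=\tilde k$. On $\R^d$ as well as on closed manifolds,
\begin{equation}\label{tildeE}
\tilde E(t)=2\int_{\{\tilde z>0\}}\tilde z'^2\,da .
\end{equation}

Next we renormalize \eqref{riccati} in the manner of DiPerna and Lions \cite{DL}. On the line this technique was applied to \eqref{hs1} in \cite{ZZ00}. We call a function $S(t,q)$ on $[t_1,t_2]\times\R$ \emph{admissible} if $S=\Sigma(v(t),q)$ with $\Sigma\in C^1$ and $v$ a Lipschitz curve in some $\R^n$, if $S_q$ is bounded, and if $|S|+|S_t|\le C(1+|q|)$. We put
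\[
\cL S:=S_t+2qS-(q^2+k)S_q .
\]
Under integral signs, $S$ and $\cL S$ are evaluated at $(t,q(t,x))$.

\begin{lem}\label{ren}
Let $S$ be admissible and $\chi\in C_c^\infty(M)$.
\begin{enumerate}[(i)]
\item If $m=0$ on $(t_1,t_2)$ and $\ell$ is a passive scalar, then
\[
\Big[\int\chi\ell S\,dx\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int\ell\,(\chi\cL S+Su\cdot\nabla\chi)\,dx\,dt.
\]
\item If $\chi\ge0$ and $S_q\ge-2\lambda(t)$ with $\lambda\ge0$ bounded, then
\[
\Big[\int\chi S\,dx\Big]_{t_1}^{t_2}\ge\int_{t_1}^{t_2}\!\!\int(\chi\cL S+Su\cdot\nabla\chi)\,dx\,dt-\int_{t_1}^{t_2}\lambda\int\chi\,dm_t\,dt.
\]
\end{enumerate}
If $M=\R^d$ and $|S|+|S_t|\le C\min\{|q|,q^2\}$, both statements also hold for $\chi=1$.
\end{lem}

\begin{proof}
The equations involve the metric only through the volume. Near any point there are coordinates in which the volume is Lebesgue measure: replace $x_1$ by a primitive of the volume density with respect to $x_1$. Using a partition of unity, we may assume that $\chi$ is supported in such a chart.

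Let a superscript $\eps$ denote mollification in $x$. By \cite[Lemma II.1]{DL}, if $u\in L^1_tH^1_{loc}$ and $f\in L^\infty_tL^p_{loc}$ with $2\le p\le\infty$, then $(u\cdot\nabla f)^\eps-u\cdot\nabla f^\eps\to0$ in $L^1_tL^\beta_{loc}$, where $1/\beta=1/2+1/p$. Hence
\[
\partial_tq^\eps+u\cdot\nabla q^\eps=-q^2-k+\tfrac12m^\eps+r_\eps,\qquad \partial_t\ell^\eps+u\cdot\nabla\ell^\eps=\hat r_\eps,
\]
with $r_\eps\to0$ in $L^1_tL^1_{loc}$ and $\hat r_\eps\to0$ in $L^1_tL^2_{loc}$. The functions $q^\eps,\ell^\eps$ are Lipschitz in $t$ and smooth in $x$. With $S$ and its derivatives evaluated at $(t,q^\eps)$, the chain rule gives
\[
\partial_t(\ell^\eps S)+\dv(u\ell^\eps S)=\ell^\eps\big[S_t+2qS+S_q(-q^2-k+\tfrac12m^\eps+r_\eps)\big]+S\hat r_\eps .
\]
We multiply by $\chi$ and integrate. In case (ii) we take $\ell=1$ and use $\frac12S_qm^\eps\ge-\lambda m^\eps$. For \emph{every} $t$ we have $q^\eps(t)\to q(t)$ and $\ell^\eps(t)\to\ell(t)$ in $L^2_{loc}$. Since $\ell^\eps$ and $S_q$ are bounded, we can let $\eps\to0$ and obtain (i) and (ii).

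Now let $M=\R^d$, let $\Ball_R$ be the ball of radius $R$ about the origin, and let $a_j$ be the mean of $u(t)$ over $\Ball_{2^j}$. By the Poincar\'e inequality, $\|u-a_j\|_{L^2(\Ball_{2^j})}\le C2^j$. Hence $|a_{j+1}-a_j|\le C2^{j(1-d/2)}$ and $|a_j|\le C2^{j/2}$, uniformly for a.e.\ $t\in(t_1,t_2)$. Take $\chi_j(x)=\chi(2^{-j}x)$, where $0\le\chi\in C_c^\infty(\Ball_1)$ equals one on $\Ball_{1/2}$. Then
\[
\int|S||u||\nabla\chi_j|\,dx\le C\|S\|_{L^2(\{|x|>2^{j-1}\})}+C2^{-j/2}\|S\|_{L^1}.
\]
The right-hand side is bounded and tends to zero for each $t$. Since $|\cL S|\le Cq^2$, we can let $j\to\infty$.
\end{proof}

\section{Conserved and monotone quantities, and consequences}\label{s4}

Both propositions come from one computation. For any solution $y$ of \eqref{osc}, the function $\xi=yq-y'$ of $(t,q)$ satisfies
\begin{equation}\label{xi}
\xi_t-(q^2+k)\xi_q=-q\xi .
\end{equation}

\begin{proof}[Proof of Proposition \ref{p1}]
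Besides $y$ we use $\hat y:=B'(T)A-A'(T)B$, for which $\hat y(T)=1$, $\hat y'(T)=0$ and $\hat y'y-\hat yy'=1$. Put $\xi:=yq-y'$ and $\eta:=\hat yq-\hat y'$. Then $(\xi,\eta)=(1,q)$ at time $T$, and $(\xi,\eta)=(z(T),z'(T))$ at time $0$.

Let $b:=B'(T)/B(T)$, take $g\in C_c^1(-\infty,b)$, and define
\[
S:=\xi^2g(\eta/\xi)\one_{\{\xi>0\}}.
\]
This is a $C^1$ function of $(\xi,\eta)$, homogeneous of degree two. By \eqref{xi} and Euler's identity, $\cL S=0$.

We check that $S$ is admissible. We have $\hat y\xi-y\eta=1$ and $\hat y'\xi-y'\eta=q$. So wherever $S\ne0$,
\[
q=\frac{\hat y'-cy'}{\hat y-cy}\qquad\text{with }c=\eta/\xi\in\operatorname{supp}g .
\]
The ratio $\hat y/y$ equals $b$ at $t=0$ and has derivative $y^{-2}$. Therefore $\hat y-cy$ is positive on $[0,T]$, uniformly in $c\in\operatorname{supp}g$, and $S$ vanishes for large $|q|$. On $\R^d$ the formula reads $q=c/(1-c(T-t))$, so $S$ also vanishes for small $|q|$ if $0\notin\operatorname{supp}g$.

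Lemma \ref{ren}(i) now gives \eqref{law} for such $g$. If $\ell$ has compact support we take $\chi=1$ on that support, and the restriction $0\notin\operatorname{supp}g$ is not needed. Finally, $z'/z=B'/B-1/(Bz)<b$ at time $T$ wherever $z>0$. So the two sides of \eqref{law} define the same Radon measure on $(-\infty,b)\setminus\{0\}$, or on $(-\infty,b)$ if $\ell$ has compact support. The claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p2}]
For $K>\max_{[0,T]}|y'|$ let $\beta(\xi):=\xi_+^2$ for $\xi\le K$ and $\beta(\xi):=2K\xi-K^2$ for $\xi\ge K$. By \eqref{xi},
\begin{equation}\label{trunc}
\cL\beta(\xi)=q\big(2\beta-\xi\beta_\xi\big)=2Kq\,(\xi-K)_+\ge0,
\end{equation}
because $\xi>K$ forces $q>0$. Note also that $y^2q^2-\xi_-^2=\xi_+^2+2yy'q-y'^2$.

Let $M$ be closed. Then $\int q\,dx=0$ and $y'(t)^2=1+\int_t^Tyy'E\,d\tau$, by \eqref{osc}. Hence
\[
G_T(t)=\int_M\xi_+^2\,dx-1 .
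\]
This gives \eqref{G0}. Lemma \ref{ren}(ii), with $S=\beta(\xi)$, $\chi=1$ and $\lambda=0$, shows that $\int\beta(\xi)\,dx$ is nondecreasing. We let $K\to\infty$.

Let $M=\R^d$, so that $y=T-t$ and $\xi=1+yq$. The function $S:=\beta(\xi)-1-2yq$ is admissible and satisfies $|S|+|S_t|\le C\min\{|q|,q^2\}$. Moreover $S_q\ge-2y$ and $\cL S=\cL\beta(\xi)-2yq^2$. Lemma \ref{ren}(ii) with $\lambda=y$ gives
\[
\Big[\int S\,dx\Big]_{t_1}^{t_2}\ge-\int_{t_1}^{t_2}y\Big(2\int q^2dx+m_t(M)\Big)dt=-\int_{t_1}^{t_2}yE\,dt .
\]
Letting $K\to\infty$, we see that $G_T$ is nondecreasing. Formula \eqref{G0} follows from
\[
(1+Tq_0)_+^2-1-2Tq_0=2q_0^2\int_0^T(T-t)\one_{\{1+tq_0>0\}}\,dt .
\]

In both cases $G_T(T)=0$. If $m=0$ and $q$ is bounded from above on $[t_1,t_2]$, then \eqref{trunc} vanishes on the range of $q$ for large $K$. Lemma \ref{ren}(i) then gives $G_T(t_1)=G_T(t_2)$.
\end{proof}

We shall need one more consequence of Proposition \ref{p1}. On $\R^d$, if $m=0$ on $(0,T)$ and $0<t<T$, then
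\begin{equation}\label{back}
q(T)<1/T\ \text{ a.e.}\qquad\Longrightarrow\qquad q(t)<1/t\ \text{ a.e.}
\end{equation}
To see this, apply \eqref{law} with $t$ as the initial time, $\ell=1$ and $g=\one_{[1/T,\infty)}$. The left-hand side vanishes. The right-hand side is the integral of $(1+(T-t)q(t))^2$ over $\{q(t)\ge1/t\}$.

We can now characterize dissipative solutions.

\begin{prop}\label{char}
For a measure-valued solution and $0<T_0\le\infty$ the following are equivalent:
\begin{enumerate}[(a)]
\item it is dissipative on $[0,T_0)$;
\item $G_T(0)=0$ for all $0<T<\min\{T_0,T_*\}$;
\item $T_0\le T_*$, $m=0$ on $(0,T_0)$, and $q(t)<B'(t)/B(t)$ a.e.\ for each $t\in(0,T_0)$.
\end{enumerate}
If they hold, then $E=\tilde E$ on $[0,T_0)$.
\end{prop}

\begin{proof}
(a)$\Rightarrow$(b). By Proposition \ref{p2}, $G_T=0$ on $(0,T]$. Since $q(t)\to q_0$ in $L^2$, the function $G_T$ is continuous at $0$.

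(b)$\Rightarrow$(c). On a closed manifold (b) says that $\rho=1$, so $T_0\le T_*$ by Lemma \ref{erm}. In both cases monotonicity gives $G_T(t)=0$ for $t<T<T_0$. Therefore
\[
y(t)^2\int q^2(t,x)\,dx\ge-\int_t^Tyy'E\,d\tau .
\]
Let $t$ be a Lebesgue point of $E$, divide by $(T-t)^2$ and let $T\downarrow t$. On $[t,T]$ we have $y'=-1+o(1)$ and $y(\tau)=(T-\tau)(1+o(1))$. We obtain $2\int q^2dx\ge E(t)$, that is, $m_t=0$.

On a closed manifold, \eqref{law} with $\ell=g=1$ now shows that $\{q<B'/B\}$ has measure $\rho^2=1$. On $\R^d$, \eqref{G0} gives $E=\tilde E$ a.e.\ on $(0,T_0)$, and we conclude by \eqref{excess} and \eqref{back}.

(c)$\Rightarrow$(a). The upper bound on $w$ is clear. By \eqref{law}, $E(t)=2\int_{\{z>0\}}z'^2da$ for $0<t<T_0$. On $\R^d$ this is $\tilde E(t)$. On a closed manifold \eqref{law} also gives $\rho=1$, hence $s(t)=t$, and $E=\tilde E$ by \eqref{gram}. Thus $\|w(t)\|_{L^2}\le\|w_0\|_{L^2}$, and the weak convergence $w(t)\rightharpoonup w_0$ is strong.
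\end{proof}

\section{Maximal dissipation selects the dissipative solutions}\label{s5}

\subsection{The inequalities and the case of equality}

\begin{proof}[Proof of Theorem \ref{main}(ii) and (iii)]
We first take $\gamma=\gamma_*$.

\emph{The case $M=\R^d$.} For weak solutions, \eqref{excess} gives \eqref{ineq}. Equality at time $T$ gives condition (c) of Proposition \ref{char} with $T_0=T$, by \eqref{back}. For measure-valued solutions, \eqref{ineq} is the inequality $G_T(0)\le0$, and equality at all times in $(0,T)$ is condition (b).

From now on $M$ is closed. By Proposition \ref{p2} we have $\rho\le1$, and so $s(t)\ge t$, on $[0,T_*)$. We put $\rho(T_*):=0$ if $T_*<\infty$, and we write $\bar T:=\min\{T,T_*\}$.

\emph{Weak solutions.} Here $k=\int q^2dx$. By \eqref{law}, \eqref{gram} and \eqref{rho},
\[
k\ge\int_{\{z>0\}}z'^2da=\rho'^2+\tilde k(s)s'\qquad\text{on }(0,T_*).
\]
We integrate over $(0,\bar T)$. Recall that $s(T)\ge T$ if $T<T_*$, and that $s\to\infty$ at $T_*$ otherwise. This yields
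\[
\cI^1k(T)-\cI^1\tilde k(T)\ge\int_0^{\bar T}\rho'^2\,dt\ge0 .
\]
Equality forces $\rho=1$ on $[0,\bar T)$, which is condition (b).

\emph{Measure-valued solutions.} Since $k\ge0$ and $\rho\le1$, equation \eqref{pinney} gives
\[
k\ge k\rho=\tilde k(s)\rho^{-3}-\rho''\ge\tilde k(s)s'-\rho''.
\]
Hence, for $t<T_*$,
\begin{equation}\label{once}
\cI^1k(t)\ge\cI^1\tilde k(s(t))-\rho'(t)\ge\cI^1\tilde k(t)-\rho'(t).
\end{equation}
Suppose that $T_*<\infty$. As $\rho$ is positive and tends to zero, there are times $t_j\uparrow T_*$ with $\rho'(t_j)\le0$. The first inequality in \eqref{once} then gives $\cI^1k(T_*)\ge\int_0^\infty\tilde k\,dt$. So $\cI^1k\ge\cI^1\tilde k$ on $[T_*,\infty)$. Whether or not $T_*$ is finite, one more integration gives
\[
\cI^2k(T)-\cI^2\tilde k(T)\ge1-\rho(\bar T)\ge0 .
\]
Equality at all times in $(0,T)$ is again condition (b).

Finally, let $\gamma>\gamma_*$. We have $\cI^\gamma=\cI^{\gamma-\gamma_*}\cI^{\gamma_*}$, and $\cI^{\gamma-\gamma_*}$ has a positive kernel. This gives \eqref{ineq}. Equality at time $T$ forces $\cI^{\gamma_*}(E-\tilde E)=0$ a.e.\ on $(0,T)$, and everywhere on $(0,T)$ if $\gamma_*>0$. By the cases already treated, the solution is dissipative on $[0,T)$.
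\end{proof}

\subsection{Existence}

We use the following standard properties of $\cR$, see \cite[Chapters 4 and 8]{MB} and \cite[Chapter 13]{T}.
\begin{itemize}
\item $\|\nabla\cR f\|_{L^p}\le Cp\|f\|_{L^p}$ for $2\le p<\infty$.
\item If $f\in L^1\cap L^\infty$, then $\cR f$ is bounded and log-Lipschitz, with constants depending only on these two norms. On $\R^d$ we have $|\cR f|\le C_0R\|f\|_{L^\infty}$ if $f$ is supported in $\Ball_R$ and $R\ge1$.
\item If $f$ is H\"older continuous with compact support, then $\nabla\cR f$ is H\"older continuous, with the corresponding estimate.
\end{itemize}
The next lemma produces a gradient flow with a prescribed Jacobian. Its proof follows Kato's fixed point argument for the Euler equations \cite{K}.

\begin{lem}\label{jac}
Let $J$ and $J_t$ be Lipschitz on $[0,T]\times M$, with $\inf J>0$ and $J(0,\cdot)=1$. Assume that $\int_MJ\,da=1$ if $M$ is closed, and that $J=1$ outside a ball if $M=\R^d$. Then there is a continuous function $w$ such that the flow $X_t$ of $u=\cR w$ consists of $C^1$ diffeomorphisms with Jacobian $J(t,\cdot)$, and $w\circ X_t=J_t/J$. Moreover $\dv u=w$ and
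\begin{equation}\label{Jtt}
\partial_tw+\dv(uw)=(J_{tt}/J)\circ X_t^{-1}.
\end{equation}
\end{lem}

\begin{proof}
Let $F:=J_t/J$ and $\Lambda:=\sup|F|$. Let $\mathcal K$ be the closed convex set of continuous functions $w$ on $[0,T]\times M$ with $|w|\le\Lambda$. On $\R^d$ we choose $R_0\ge1$ with $F=0$ outside $\Ball_{R_0}$, and we also require that $w(t)=0$ outside $\Ball_{R(t)}$, where $R(t):=R_0e^{C_0\Lambda t}$.

For $w\in\mathcal K$ the field $\cR w$ is bounded and log-Lipschitz, uniformly in $w$. So it has a unique flow $X_t$, and the maps $(t,x)\mapsto X_t^{-1}(x)$ are uniformly H\"older continuous. By Osgood's lemma they depend continuously on $w$ in the uniform norm. On $\R^d$ we have $|\cR w|\le R'(t)$, so $X_t(\Ball_{R_0})\subset\Ball_{R(t)}$. Thus $w\mapsto F(t,X_t^{-1}(x))$ maps $\mathcal K$ continuously into a compact subset of $\mathcal K$. By Schauder's theorem it has a fixed point $w$.

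This $w$ is H\"older continuous, so $\nabla u$ is continuous and the flow is $C^1$. Put $\bar w(t):=\int_Mw\,dx$ if $M$ is closed, and $\bar w:=0$ otherwise. Then $\dv u=w-\bar w$, and by Liouville's formula the Jacobian of $X_t$ is $J\exp(-\int_0^t\bar w)$. On a closed manifold both the Jacobian and $J$ have integral one, so $\bar w=0$. Finally, \eqref{Jtt} follows by differentiating $\int w\varphi\,dx=\int J_t\,\varphi(X_t(a))\,da$ in time, for $\varphi\in C_c^\infty(M)$.
\end{proof}

\begin{lem}\label{comp}
Let $w_0^j\to w_0$ in $\cH$, and let $\tilde E_j$ correspond to $w_0^j$. Let $w_j:[0,j]\to\cH$ be weakly continuous, with $w_j(0)\to w_0$, and put $u_j:=\cR w_j$. Suppose that
\[
\partial_tw_j+\dv(u_jw_j)=e_j-\kappa\tilde E_j,\qquad e_j\ge\tfrac12w_j^2,\qquad\int_Me_j\,dx\le\tilde E_j,
\]
where the last inequality is an equality if $M$ is closed. Then a subsequence of $u_j$ converges in $L^2_{loc}([0,\infty)\times M)$ to a dissipative gradient solution with datum $w_0$.
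\end{lem}

\begin{proof}
The functions $\tilde E_j$ are uniformly bounded, and we claim that $\tilde E_j\to\tilde E$ a.e. On a closed manifold $N_j\to N$ uniformly, so $\sigma_j\to\sigma$ locally uniformly on $[0,\alpha_*)$ and $\sigma_j^{-1}(t)\to\sigma^{-1}(t)$ for each $t$. On both kinds of $M$, the formulas of Definition \ref{def:profile} therefore pass to the limit whenever $\{\tilde z(t)=0\}$ is a null set. These sets are disjoint for different $t$, so only countably many times are excluded.

The $w_j(t)$ are bounded in $L^2$, and the $u_j(t)$ in $H^1_{loc}$. By the equation, the functions $t\mapsto\int w_j\varphi\,dx$ are uniformly Lipschitz for each $\varphi\in C_c^\infty(M)$. So along a subsequence $w_j(t)\rightharpoonup w(t)$ for every $t$, where $w$ is weakly continuous and $w(0)=w_0$. By Rellich's theorem $u_j(t)\to u(t):=\cR w(t)$ in $L^2_{loc}$, and hence $u_jw_j\to uw$ in distributions.

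We may also assume that $e_j$ converges weakly-$*$ to a measure $e_t\,dt$. Then $e_t(M)\le\tilde E(t)$, with equality if $M$ is closed, and $m:=e-\frac12w^2\ge0$ by lower semicontinuity. Thus $(u,m)$ is a measure-valued solution with $E\le\tilde E$. By Theorem \ref{main}(ii) we have $\cI^2E=\cI^2\tilde E$, and by Theorem \ref{main}(iii) the solution is dissipative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
The statement on the energy is part of Proposition \ref{char}. For existence, choose $w_0^j\in\cH\cap C_c^\infty(M)$ converging to $w_0$. Let $z$ be the function $\tilde z$ of the datum $w_0^j$, and put $\eps:=1/j$. We apply Lemma \ref{jac} on $[0,j]$ to
\[
J:=\frac{z_+^2+\eps}{1+\eps}.
\]
On a closed manifold $\int J\,da=1$ by Lemma \ref{erm}. We obtain $w_j$, with $w_j(0)=w_0^j/(1+\eps)$, and a flow $X_t$. Define $e_j$ by
\[
(e_j\circ X_t)\,J:=\frac{2z'^2\one_{\{z>0\}}+\eps\kappa\tilde E_j}{1+\eps}.
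\]
By \eqref{zz}, $J_{tt}=(e_j\circ X_t-\kappa\tilde E_j)J$. So \eqref{Jtt} is the equation required in Lemma \ref{comp}. Next,
\[
\tfrac12(w_j^2\circ X_t)\,J=\frac{2z_+^2z'^2}{(1+\eps)(z_+^2+\eps)}\le(e_j\circ X_t)\,J .
\]
Finally, $\int e_j\,dx=\frac{1+\eps\kappa}{1+\eps}\tilde E_j$ by \eqref{tildeE}. Lemma \ref{comp} gives the solution.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The first statement follows from Theorem \ref{main}(i)--(iii), the continuity of $\cI^2E$, and the identity
\[
\int_0^\infty e^{-\lambda t}E\,dt=\lambda^2\int_0^\infty e^{-\lambda T}\cI^2E(T)\,dT .
\]
For the second, let $t_0$ be the largest time such that the solution is dissipative on $[0,t_0)$, or zero if there is none. Then $E=\tilde E$ on $(0,t_0)$. If $E\le\tilde E$ a.e.\ on $(t_0,t_0+\delta)$, then \eqref{ineq} with $\gamma=2$ is an equality for all $T<t_0+\delta$. By Theorem \ref{main}(iii) this contradicts the choice of $t_0$.
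\end{proof}

\subsection{Optimality of the orders}

The examples have piecewise constant divergence. Let $J_i\ge0$ be finitely many functions in $W^{2,\infty}_{loc}[0,\infty)$, with $\sum J_i=1$ and $J_i'^2/J_i$ bounded. Cut the circle $\R/\mathbb Z$, starting from $0$, into consecutive arcs of lengths $J_i(t)$. Let $u$ be the continuous function with $u(t,0)=0$ and $w=J_i'/J_i$ on the $i$-th arc. The endpoints of the arcs move with velocity $u$. Hence, in the sense of distributions, $\partial_tw+\partial_x(uw)$ is the function equal to $J_i''/J_i$ on the $i$-th arc. We regard $u$ as a field on $\T^d$ that depends on $x_1$ and points in the direction $x_1$.

On $\R^d$ we use instead a ball about the origin of volume $J(t)$. We take $w=J'/J$ inside, $w=0$ outside, and $u$ continuous and radial. Then $\partial_tw+\dv(uw)$ equals $J''/J$ inside and zero outside.

\begin{proof}[Proof of Theorem \ref{main}(iv)]
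If the inequality in \eqref{ineq} holds for some $\gamma$ and all $T$, it holds for all larger $\gamma$. So it suffices to treat $\gamma_*-1<\gamma<\gamma_*$.

\emph{Measure-valued solutions.} Let $h(t):=(1-t/2)_+^4$. For $t<2$,
\[
\frac{h''}{h}-\frac12\Big(\frac{h'}{h}\Big)^2=(1-t/2)^{-2}>0 .
\]
On $\R^d$ we take $J=h$, and this expression as the density of $m$ in the ball. This is a measure-valued solution with $E=h''$, while $\tilde E=2\cdot\one_{[0,1)}$. So $E-\tilde E=f''$, where $f:=h-(1-t)_+^2$. The function $f$ is positive on $(0,2)$, vanishes for $t\ge2$, and satisfies $f(0)=f'(0)=0$. For $1<\gamma<2$, two integrations by parts give
\begin{equation}\label{neg}
\cI^\gamma f''(3)=\frac{(\gamma-1)(\gamma-2)}{\Gamma(\gamma)}\int_0^2(3-t)^{\gamma-3}f(t)\,dt<0 .
\end{equation}

On the torus we take $J_1=\delta h$ and $J_2=1-\delta h$, with $\delta$ small, and we put
\[
E:=\frac12\Big(\frac{J_2'}{J_2}\Big)^2-\frac{J_2''}{J_2}=\delta h''+O(\delta^2).
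\]
Note that $E\ge0$. Let $m$ have density $(1-t/2)^{-2}+E$ on the first arc and zero on the second. Then the equation in \eqref{mv} holds, and integrating it over the torus shows that $E$ is indeed the energy.

The datum $q_0$ equals $-1$ on the first arc and $\delta/(1-\delta)$ on the second. So $\tilde E=2\delta/(1-\delta)$ before the time $\sigma(\pi/4)$, and $\tilde E=0$ afterwards. As $\delta\to0$ we have $N\to\cos$ on $[0,\pi/4]$, hence $\sigma(\pi/4)\to1$. Thus $(E-\tilde E)/\delta\to f''$ boundedly and almost everywhere. By \eqref{neg}, the inequality fails for small $\delta$.

\emph{Weak solutions on the torus.} We take $J_i=z_i^2$, where $Z=(z_1,z_2,z_3)$ moves on the unit sphere. If $z_i''=-|Z'|^2z_i$ wherever $z_i\ne0$, then $J_i''/J_i=\frac12w^2-2|Z'|^2$ on the $i$-th arc. So we obtain a weak solution with $k=|Z'|^2$ a.e.

Let $0<\eps<1$ and $\omega:=\sqrt{1+\eps^2}$. The point $Z$ starts from $(1,1,0)/\sqrt2$ with velocity $(-1/\sqrt2,1/\sqrt2,\eps)$ and follows a great circle with speed $\omega$. Then $z_1=(\cos\omega t-\omega^{-1}\sin\omega t)/\sqrt2$ vanishes at the time
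\[
T_\eps=\frac{\arctan\omega}{\omega}=\frac\pi4-\frac{\pi-2}{8}\,\eps^2+O(\eps^4),
\]
and $z_1'(T_\eps)^2=(1+\omega^2)/2$. From then on we keep $z_1=0$, and let $(z_2,z_3)$ continue along the unit circle with the velocity it has. Its squared speed is $\omega^2-(1+\omega^2)/2=\eps^2/2$. All the $J_i$ are of class $W^{2,\infty}$.

The datum $q_0$ equals $-1$ and $1$ on the two halves of the circle, so $\tilde k=1$ on $[0,\pi/4)$. Thus $k-\tilde k=\eps^2$ on $(0,T_\eps)$, and $k-\tilde k\le-\frac12$ on $(T_\eps,\pi/4)$. For $0<\gamma<1$ and small $\eps$ we get, with $c>0$,
\[
\cI^\gamma(k-\tilde k)(\pi/4)\le C\eps^2-c\,\eps^{2\gamma}<0 .\qedhere
\]
\end{proof}

\section{Uniqueness of the selected solution}\label{s6}

For a dissipative solution we have $k=\tilde k$ and $q<\tilde B'/\tilde B$, by Proposition \ref{char}. So \eqref{law} becomes
\begin{equation}\label{law2}
\int_M\ell\,g(q)\,dx=\int_{\{\tilde z>0\}}\ell(0,a)\,g\Big(\frac{\tilde z'}{\tilde z}\Big)\tilde z^2\,da\qquad\text{at every time}.
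\end{equation}

\begin{proof}[Proof of Theorem \ref{uniq}]
Part (i) is \eqref{law2} with $\ell=1$.

(ii) If $M$ is the circle, we lift $u$ to $\R$. The field $u$ is measurable in $t$, continuous in $x$, and grows at most linearly. So each $a\in\R$ is the starting point of a locally Lipschitz characteristic $X(\cdot,a)$, and we choose one. The function $\one_{\{x>X(t,0)\}}-\one_{\{x>X(t,a)\}}$, periodized in the case of the circle, is a passive scalar with compact support. Formula \eqref{law2} with $g=1$ gives
\[
X(t,a)-X(t,0)=Y(t,a):=\int_0^a\tilde z_+^2(t,b)\,db .
\]
Differentiating in time, we get
\[
u\big(t,X(t,0)+Y(t,a)\big)-u\big(t,X(t,0)\big)=Y_t(t,a).
\]
This holds for all $t$, since both sides are continuous by the weak continuity of $w$. The map $Y(t,\cdot)$ is onto $\R$: on the line $\tilde z-1\in L^2$, and on the circle $Y(t,a+1)=Y(t,a)+1$. Hence $u(t,x+X(t,0))-X_t(t,0)$ depends only on $w_0$, which proves (ii).

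(iii) \emph{Step 1: data with finitely many values.} We adapt Yudovich's energy method \cite{Y}. Let $c_1,\dots,c_n$ be the values that $q_0$ takes on sets of positive measure, with the value $0$ omitted if $M=\R^d$. Each function $z_i:=\tilde A+c_i\tilde B$ has at most one zero. These zeros cut $[0,\infty)$ into finitely many intervals $[t_1,t_2)$.

Let $u$ and $\hat u$ be dissipative gradient solutions with $w(t_1)=\hat w(t_1)$. By weak continuity and induction, it is enough to show that they agree on $[t_1,t_3]$ for any $t_3<t_2$. Below, $i$ runs over the indices with $z_i>0$ on $[t_1,t_3]$.

By \eqref{law2}, $q(t)$ takes only the values $z_i'/z_i$, and also $0$ if $M=\R^d$. These values are distinct. Therefore
\[
w=\sum_i(z_i^2)'f_i,\qquad\text{where}\quad f_i:=z_i^{-2}\one_{\{q=z_i'/z_i\}} .
\]
The $f_i$ are bounded in $L^1\cap L^\infty$. Hence $u$ is bounded and $\|\nabla u\|_{L^p}\le Cp$ for $p\ge2$. Take $S=z_i^{-2}\psi(q-z_i'/z_i)$, where $\psi$ is a smooth bump with small support that equals one near zero. On the range of $q$ we have $S=f_i$ and $\cL S=0$. So Lemma \ref{ren}(i) gives $\partial_tf_i+\dv(uf_i)=0$. The same holds for $\hat u$ and $\hat f_i$, and $f_i(t_1)=\hat f_i(t_1)$.

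Let $Q$ be the orthogonal projection in $L^2$ onto gradient fields, and put
\[
v_i(t):=-\int_{t_1}^tQ(uf_i-\hat u\hat f_i)\,d\tau,\qquad V:=\sum_i\|v_i\|_{L^2}^2 .
\]
Then $\dv v_i=f_i-\hat f_i$. So $v_i$ is bounded in $L^2$ and $\nabla v_i$ is bounded in each $L^p$ with $2\le p<\infty$. Hence $v_i$ is bounded in $L^\infty$. Moreover, $u-\hat u$ differs from $\sum(z_i^2)'v_i$ by a constant vector of length at most $CV^{1/2}$, which is absent if $M$ is closed.

Since $v_i$ is a gradient, $v_i\dv v_i=\dv(v_i\otimes v_i-\frac12|v_i|^2\mathrm{Id})$. As $\hat f_i$ is bounded in $L^2\cap L^\infty$, we obtain
\begin{align*}
\frac12\frac d{dt}\|v_i\|_{L^2}^2&=-\int u\cdot v_i\dv v_i\,dx-\int\hat f_i\,(u-\hat u)\cdot v_i\,dx\\
&\le C\int|\nabla u||v_i|^2dx+CV\le CpV^{1-1/p},
\end{align*}
with $C$ independent of $p$. Since $V(t_1)=0$, this gives $V(t)\le(C(t-t_1))^p$. Letting $p\to\infty$, we get $V=0$ for $t-t_1<1/C$. Repeating the argument, $V=0$ on $[t_1,t_3]$, and so $u=\hat u$ there.

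\emph{Step 2: generic data.} We use a classical category argument, applied to the Euler equations in \cite{G}. Fix a bounded metric on $L^2_{loc}([0,\infty)\times M)$. Let $D(w_0)$ be the diameter of the set of dissipative gradient solutions with datum $w_0$; this set is nonempty by Theorem \ref{main}(i). Lemma \ref{comp}, with $e_j=\frac12w_j^2$, shows that $D$ is upper semicontinuous on $\cH$. So $\{D=0\}=\bigcap_n\{D<1/n\}$ is a $G_\delta$ set. By Step 1 it contains the data with finitely many values, and these are dense in $\cH$.
\end{proof}

\end{document}
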